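\documentclass[amsmath,amssymb,prd]{revtex4-1}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}

\begin{document}
\title{Quark sea asymmetries of the octet baryons from coherent
Goldstone boson emission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The asymmetry $A^B(x)=\bar d^B(x)-\bar u^B(x)$ of the octet baryons
is derived in the chiral constituent quark model ($\chi$CQM) at
leading order, keeping the interference between Goldstone bosons
emitted by different quarks. The $x$ dependence follows from the
emission vertex, and the chiral logarithm of QCD is reproduced for
$p$ and $\Xi^0$. For any spin and flavor independent confining force,
$A^{\Sigma^+}(x)=A^p(x)+A^{\Xi^0}(x)$. For octet and decuplet recoil
with physical masses and at most 20\% suppression of the $K$ and
$\eta$ couplings, we prove that the integrated $\Xi^0$ asymmetry is
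below 0.025 for every common vertex form factor. The usual $\chi$CQM
gives 0.118. Two-sided ranges are obtained for the hyperon Gottfried
integrals without choosing a shape for the form factor.
\end{abstract}

\maketitle

Deep inelastic scattering has shown that three valence quarks do not
exhaust the flavor content of the proton. The New Muon Collaboration
\cite{nmc} found the Gottfried integral well below $\frac13$, and
Drell-Yan experiments \cite{e866,seaquest} traced the deficit to an
excess of $\bar d$ over $\bar u$, whose integral is $0.118\pm0.012$
\cite{e866}. Gluon splitting is almost blind to flavor, so this
excess is a nonperturbative property of the ``quark sea''.

The oldest explanation is the pion cloud \cite{sullivan}, in which
$p\to n\pi^+$ outweighs $p\to\Delta^{++}\pi^-$. In chiral effective
theory it gives the integrated asymmetry a model independent term
$m_\pi^2\ln m_\pi^2$ \cite{tms,chenji,salamu}. Part of that term
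comes from pions at $x=0$, which the usual cloud calculation omits
\cite{salamu}.

The chiral constituent quark model ($\chi$CQM)
\cite{manohar,eichten,cheng} couples the Goldstone bosons (GBs)
directly to the quarks, and has been used to compute the $x$
dependence of the nucleon sea \cite{suzuki}. Sharma and Dahiya
\cite{sd} applied it to the whole octet with assumed powers of $1-x$
(see also \cite{dahiya}). These works add the emission probabilities
of the three quarks. A GB emitted by one quark and absorbed by
another contributes at the same order, however, and such terms are
known to be required by chiral symmetry \cite{krein,tms}.

The predictions for hyperons differ widely. Let $A_B$ be the integral
of $A^B(x)=\bar d^B(x)-\bar u^B(x)$. For
$(A_{\Sigma^+},A_{\Xi^0})/A_p$, independent quarks give $(2,1)$, the
balance model gives $(3.08,2.08)$, and a pion cloud with adjustable
probabilities gives the ranges 2.3--5.2 and 1--4 \cite{shao}. The
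unquenched quark model gives about $(0.8,0)$ \cite{uqm}, and
five-quark Fock states have also been studied \cite{an}. These are
results for the integrals only. The $x$ dependence has been derived
for the $\Sigma^+$ in meson cloud models with particular form factors
\cite{alberg,boros,cao}. We know of no such derivation for the $\Xi$,
and of no hyperon bound that holds for all form factors.

The aim of this report is to supply both. We obtain the $x$ dependent
sea of the octet from coherent emission of the GB nonet, and then
extract the consequences that do not depend on the form factor. All
model results are at leading order in the emission probability $a$.

The basic process is $B\to X+{\rm GB}$, where $X$ is a three-quark
state. For a baryon of mass $M$ and a GB of virtuality $-\tau$, the
energy transfer and momentum in the rest frame of $B$ are
\be
\nu_X=\frac{M_X^2-M^2+\tau}{2M}\,,\qquad {\bf q}^2=\nu_X^2+\tau\,.
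\ee
As in the cloudy bag model \cite{cbm}, the quark amplitudes are added
before squaring:
\be
{\cal M}=\frac{\sqrt2M}{f}\,F(\tau)\,
\langle X|\sum_{i=1}^3\boldsymbol\sigma_i\cdot{\bf q}\,\lambda_i
|B\rangle\,.
\label{vertex}
\ee
Here $f=92.4$ MeV, and $\lambda_i$ is the flavor matrix of the GB,
equal to $|d\rangle\langle u|$ for $\pi^+$ emission. The
normalization is that of PCAC for unit quark axial coupling
\cite{weinberg}. We first take $X$ in the ground state octet and
decuplet, with SU(6) wave functions and physical masses. The form
factor $F$ includes the spatial overlap. It is common to all channels
and obeys $|F|\le1$, but is otherwise arbitrary.

Relative to the pion, the $K$, $\eta$ and $\eta'$ amplitudes carry a
coupling and a propagator. The usual symmetry breaking parameters
therefore become
\be
\alpha=g_K\frac{\tau+m_\pi^2}{\tau+m_K^2}\,,\qquad
\beta=g_\eta\frac{\tau+m_\pi^2}{\tau+m_\eta^2}\,,\qquad
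\zeta=g_{\eta'}\frac{\tau+m_\pi^2}{\tau+m_{\eta'}^2}\,.
\label{abz}
\ee
SU(3) symmetry gives $g_K=g_\eta=1$, while the ratios of decay
constants suggest about 0.8. We take $g_{\eta'}\le0$, the sign
favored in Ref.~\cite{cheng}.

As in Refs.~\cite{cheng,sd}, the neutral GBs are projected coherently
on their quark content, and any sea of the GBs themselves is taken to
be flavor symmetric. Let
$G_{qq'}=\sum_i\boldsymbol\sigma_i\,(|q\rangle\langle q'|)_i$. Let
$\|G\|_X^2$ be $|\langle X|G|B\rangle|^2$, summed over the states of
the isospin multiplet $X$ and averaged over the spin of $B$ and the
three vector components. The antiquark $\bar q$ is then produced with
weight
\be
w_X^{\bar q}=\sum_{q'\ne q}\varphi_{q'q}^2\|G_{qq'}\|_X^2
+\Big\|\sum_{q'}\phi_{q'q}G_{q'q'}\Big\|_X^2\,.
\label{wq}
\ee
The symmetric coefficients are $\varphi_{ud}=1$,
$\varphi_{us}=\varphi_{ds}=\alpha$ and
\be
\phi_{uu}=\phi_{dd}=\frac12+\frac\beta6+\frac\zeta3\,,\quad
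\phi_{ud}=\phi_{uu}-1\,,\quad
\phi_{us}=\phi_{ds}=\frac{\zeta-\beta}3\,,\quad
\phi_{ss}=\frac{2\beta+\zeta}3\,.
\ee
With $G_3=G_{uu}-G_{dd}$, $G_8=G_{uu}+G_{dd}-2G_{ss}$ and
$G_0=G_{uu}+G_{dd}+G_{ss}$, the weight
$w_X=w_X^{\bar d}-w_X^{\bar u}$ of the asymmetry is
\be
w_X=\|G_{du}\|_X^2-\|G_{ud}\|_X^2
+\alpha^2\left(\|G_{ds}\|_X^2-\|G_{us}\|_X^2\right)
-\tfrac13\langle G_3,\beta G_8+2\zeta G_0\rangle_X\,,
\ee
where the bracket is the scalar product belonging to the norm.

For a baryon $(q_1q_1q_2)$, with $q_3$ the third flavor, the SU(6)
squared norms for (octet, decuplet) recoil are
\be
q_1\to q_2:(\tfrac{25}9,\tfrac89)\,,\quad
q_2\to q_1:(0,\tfrac{24}9)\,,\quad
q_2\to q_3:(\tfrac19,\tfrac89)\,,\quad
q_1\to q_3:(\tfrac{14}9,\tfrac49)\,.
\ee
The $\frac{14}9$ divides between $\Lambda$ and $\Sigma^0$ as
$\frac23+\frac89$ for $B=\Sigma^+$, and as $\frac16+\frac{25}{18}$
for $B=\Xi^0$. The elastic matrix elements of $G_{q_1q_1}$ and
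$G_{q_2q_2}$ are $\frac43\boldsymbol\sigma$ and
$-\frac13\boldsymbol\sigma$. Their matrix elements to the decuplet
are opposite, with squared norm $\frac89$. The resulting weights are
listed in Table~\ref{weights}.

Charge symmetry requires $A^{\Sigma^0}(x)=A^\Lambda(x)=0$. The
$\Sigma^0$ asymmetry of Ref.~\cite{sd} arises only from the different
powers of $1-x$ assigned there to $\bar u$ and $\bar d$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Baryon & \multicolumn{5}{c|}{Recoil multiplet $X$ and weight $w_X$}\\
\hline
$p$ & $N:\ \frac59(5-\beta-2\zeta)$ & $\Delta:\ -\frac{16}9$ & & &\\
$\Sigma^+$ & $\Sigma:\ \frac89(1-\beta-\zeta)$ &
$\Sigma^*:\ \frac49(1-2\beta)$ & $\Lambda:\ \frac23$ &
$N:\ \frac19\alpha^2$ & $\Delta:\ -\frac{16}9\alpha^2$\\
$\Xi^0$ & $\Xi:\ \frac19(1-3\beta+2\zeta)$ &
$\Xi^*:\ \frac89(1-\beta)$ & $\Lambda:\ \frac16\alpha^2$ &
$\Sigma:\ -\frac{25}{18}\alpha^2$ & $\Sigma^*:\ -\frac49\alpha^2$\\
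\hline
\end{tabular}
\caption{Weights of $\bar d-\bar u$. Those of $n$, $\Sigma^-$ and
$\Xi^-$ have the opposite sign.}
\label{weights}
\end{table}

The $x$ dependence is now fixed by kinematics. A GB with light-cone
fraction $y$ and transverse momentum $k_\perp$ has
$(1-y)\tau=k_\perp^2+y(M_X^2-M^2)+y^2M^2$. For $\tau>0$ the condition
$k_\perp^2\ge0$ reads $y^2M^2+2M\nu_Xy\le\tau$, that is,
\be
y\le\xi_X=\frac{\sqrt\tau}{M}\,t(z_X)<1\,,\qquad
z_X=\frac{\nu_X}{\sqrt\tau}\,,\qquad t(z)=\sqrt{1+z^2}-z\,.
\ee
The Sullivan flux \cite{sullivan} of a GB of mass $m$ is
$(y/16\pi^2)\int d\tau\,|{\cal M}|^2/(\tau+m^2)^2$. With
Eq.~(\ref{vertex}), the flux in channel $X$ becomes
$\int d\mu\,w_Xh(z_X)\,(2y/\xi_X^2)\,\theta(\xi_X-y)$, where
\be
d\mu=\frac{F^2(\tau)}{(4\pi f)^2}\,
\frac{\tau^2d\tau}{(\tau+m_\pi^2)^2}\,,\qquad
h(z)=(1+z^2)\,t^2=\tfrac14(1+t^2)^2\,.
\ee
Convolution with the normalized valence distribution $v$ of the GBs
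gives
\be
A^B(x)=\int d\mu\sum_X\frac{w_Xh(z_X)}{\xi_X}\,
U\!\left(\frac x{\xi_X}\right),\qquad
U(s)=2s\,\theta(1-s)\int_s^1\frac{v(r)}{r^2}\,dr\,.
\label{master}
\ee
The separate $\bar u$, $\bar d$ and $\bar s$ distributions follow on
using $w_X^{\bar q}$ in place of $w_X$. The moments are
\be
\int_0^1x^nA^B(x)\,dx=\frac{2\langle r^n\rangle_v}{n+2}
\int d\mu\sum_Xw_Xh(z_X)\,\xi_X^n\,,
\label{moments}
\ee
so their ratios between baryons do not depend on $v$. In particular,
writing $h_X=h(z_X)$,
\be
A_B=\int d\mu\,H_B\,,\qquad H_B(\tau)=\sum_Xw_Xh_X\,.
\label{HB}
\ee

When $\delta=M-M_X>0$ there is also a small timelike region
$-\delta^2<\tau<0$, in which $My$ lies between
$|\nu_X|\pm|{\bf q}|$. There $\tau^2h$ is replaced by
$4|\nu_X||{\bf q}|^3$, with $|\nu_X|\le\delta$ and
${\bf q}^2\le\tau+\delta^2$. A channel of numerical weight $w$ and GB
mass $m$ thus contributes at most
\be
\frac85\,\frac{|w|\,\delta^6}{(4\pi f)^2(m^2-\delta^2)^2}
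\label{timelike}
\ee
in magnitude. This adds at most about 0.002 to $A_{\Sigma^+}$ and
less than 0.0004 to $A_{\Xi^0}$.

Isospin symmetry and the valence normalizations give the Gottfried
integrals $I_G^{BB'}=\int_0^1(F_2^B-F_2^{B'})\,dx/x$ as
\be
I_G^{pn}=\frac{1-2A_p}3\,,\qquad
I_G^{\Sigma^+\Sigma^0}=I_G^{\Sigma^0\Sigma^-}
=\frac{1-A_{\Sigma^+}}3\,,\qquad
I_G^{\Xi^0\Xi^-}=\frac{1-2A_{\Xi^0}}3\,.
\ee

Equation~(\ref{HB}) can be tested against QCD. As $\tau\to0$, $h\to1$
for elastic recoil and $h\to\frac14$ for any heavier state. For $p$
and $\Xi^0$ the elastic pion weight is the squared axial coupling
$g_B^2$. The pion weights add up to 1, which is the Adler-Weisberger
sum rule \cite{aw}. The pion part of $H_B$ is therefore
$g_B^2+\frac14(1-g_B^2)+O(\sqrt\tau)$. The integral
$\int d\tau\,\tau^2/(\tau+m_\pi^2)^2$ contains
$2m_\pi^2\ln m_\pi^2$, so for smooth $F$ with $F(0)=1$ the leading
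nonanalytic term is
\be
A_B\Big|_{\rm LNA}=\frac{1+3g_B^2}{2(4\pi f)^2}\,
m_\pi^2\ln m_\pi^2\,.
\label{lna}
\ee
This is the result of chiral effective theory for an isodoublet
\cite{chenji,salamu}. The part which that theory places at $x=0$ is
supplied here by decuplet recoil at $x>0$. Independent quarks would
give 4 in place of $1+3g_B^2$ for both baryons.

A relation among the three asymmetries holds even when all excited
states are kept. Let the confining Hamiltonian be spin and flavor
independent, with a symmetric $S$-wave ground state, and restore the
factors $e^{i{\bf q}\cdot{\bf r}_i}$ in Eq.~(\ref{vertex}). If $P$
projects on one mass level, the interference of quarks $i$ and $j$ is
multiplied by
\be
N_{ij}=\langle e^{-i{\bf q}\cdot{\bf r}_i}P\,
e^{i{\bf q}\cdot{\bf r}_j}\rangle
=n_{56}+\tfrac12(3\delta_{ij}-1)\,n_{70}\,.
\ee
The second form, with $n_{56},n_{70}\ge0$, follows because $N$ is
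positive semidefinite and permutation invariant. Neither these
numbers nor the kinematics depend on $B$.

The weight of the level is then $n_{56}c_{56}^B+n_{70}c_{70}^B$. Here
$c_{56}^B$ is the sum of a row of Table~\ref{weights}, and
$c_{70}^B=\frac12(3c_1^B-c_{56}^B)$, where
$c_1^B=2I_3^B(1-\frac13\beta-\frac23\zeta)$ is the $i=j$ term kept in
Ref.~\cite{sd}. Explicitly,
\be
\begin{array}{lll}
p: & c_{56}=1-\frac59\beta-\frac{10}9\zeta\,, &
c_{70}=1-\frac29\beta-\frac49\zeta\,,\\[3pt]
\Sigma^+: & c_{56}=2-\frac53\alpha^2-\frac{16}9\beta-\frac89\zeta\,,
\quad &
c_{70}=2+\frac56\alpha^2-\frac19\beta-\frac{14}9\zeta\,,\\[3pt]
\Xi^0: & c_{56}=1-\frac53\alpha^2-\frac{11}9\beta+\frac29\zeta\,, &
c_{70}=1+\frac56\alpha^2+\frac19\beta-\frac{10}9\zeta\,.
\end{array}
\label{c}
\ee
In both columns the middle entry is the sum of the other two, term by
term. Hence, for all GB masses, couplings and form factors, and at
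every $x$,
\be
A^{\Sigma^+}(x)=A^p(x)+A^{\Xi^0}(x)\,,\qquad
2I_G^{\Sigma^+\Sigma^0}=I_G^{pn}+I_G^{\Xi^0\Xi^-}\,.
\label{sumrule}
\ee

The underlying reason is the one familiar from the Coleman-Glashow
mass relation \cite{cg}. Take any rotationally invariant isovector
operator acting on at most two quarks, with arbitrary SU(3) breaking.
Its expectation value vanishes in $ud$ and $ss$ pairs, and a $us$
pair has the same spin composition in $\Sigma^+$ and $\Xi^0$. The
values in $p$, $\Sigma^+$ and $\Xi^0$ are thus $o_u+o_{uu}$,
$2o_u+o_{uu}+2o_{us}$ and $o_u+2o_{us}$. With the QCD power counting
of Ref.~\cite{jl}, the integrated relation is first violated by
three-quark operators, whose coefficients carry $1/N_c^2$ and one
power of SU(3) breaking. This explains why independent quarks and the
balance model both satisfy it despite their different predictions.

We now return to octet and decuplet recoil with physical masses and
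bound the one remaining asymmetry. For every $|F|\le1$,
$0.8\le g_K,g_\eta\le1$ and $g_{\eta'}\le0$,
\be
A_{\Xi^0}<0.025\,,\qquad I_G^{\Xi^0\Xi^-}>0.316\,.
\label{bound}
\ee
No cutoff and no fit to the proton enter this statement. We use the
masses 0.939, 1.116, 1.193, 1.318, 1.232, 1.385 and 1.533 GeV for
$N$, $\Lambda$, $\Sigma$, $\Xi$, $\Delta$, $\Sigma^*$ and $\Xi^*$,
and $m_{\pi,K,\eta}^2=0.019$, 0.245, 0.300 GeV$^2$.

To prove it, note first that
\be
h'(z)=-2t^3\,,\qquad h''(z)=\frac{6t^3}{\sqrt{1+z^2}}\,,
\ee
so $h$ is decreasing and convex. Put $k=\sqrt\tau$, $z_0=k/2M$ and
$\epsilon_X=(M_X^2-M^2)/2M$, so that $z_X=z_0+\epsilon_X/k$. For the
kaon channels of the $\Xi^0$, $\epsilon_\Lambda=-0.1865$,
$\epsilon_\Sigma=-0.1191$ and $\epsilon_{\Sigma^*}=0.0687$ GeV.

Define $D(s)=h(z_0-s)-h(z_0)$. For $0<s\le|\epsilon_\Lambda|/k$ we
have $2z_0s<1$, and so $1+(z_0-s)^2>s^2$. It follows that
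$sD''\le3D'$, so $D'/s^3$ does not increase. Integrating,
$D(\rho s)\le\rho^4D(s)$ for $\rho\ge1$ and $\rho s$ in this range.
Let $D_\Sigma=h_\Sigma-h_\Xi>0$. Since
$(\epsilon_\Lambda/\epsilon_\Sigma)^4<6.1$, we obtain
$h_\Lambda-h_\Xi\le6.1D_\Sigma$. Convexity and
$\epsilon_{\Sigma^*}/|\epsilon_\Sigma|<0.6$ give
$h_{\Sigma^*}-h_\Xi\ge-0.6D_\Sigma$. Therefore
\be
25h_\Sigma+8h_{\Sigma^*}-3h_\Lambda-30h_\Xi
\ge(25-4.8-18.3)\,D_\Sigma>0\,.
\ee
With Table~\ref{weights} and $\zeta\le0$ this yields, for all $k>0$,
\be
H_{\Xi^0}\le\tfrac89(1-\beta)\,h_{\Xi^*}+C\,h_\Xi\,,\qquad
C=\tfrac19(1-3\beta)-\tfrac53\alpha^2\,.
\label{major}
\ee

The right side decreases with $\alpha$ and $\beta$, so it suffices to
take $g_K=g_\eta=0.8$. As $k$ grows, $\beta$ increases while $C$ and
$h_\Xi$ decrease. The function $h_{\Xi^*}$ increases up to its
maximum, 0.4382, at $k=0.783$ GeV. Taking the least favorable value
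of each factor on each interval gives the upper bounds of
Table~\ref{proof}. For $k\ge0.8$ GeV we use $h_{\Xi^*}\le h_\Xi$,
which gives
$H_{\Xi^0}\le(1-\frac{11}9\beta-\frac53\alpha^2)h_\Xi<0$.

Since $F^2\le1$, each interval contributes at most its bound times
$\Delta W/(4\pi f)^2$, where $\Delta W$ is the increment of
\be
W(\tau)=\tau-2m_\pi^2\ln\left(1+\frac\tau{m_\pi^2}\right)
+\frac{m_\pi^2\tau}{\tau+m_\pi^2}\,.
\ee
The products in the table add up to less than 0.0330 GeV$^2$, and
$(4\pi f)^2=1.348$ GeV$^2$. Including Eq.~(\ref{timelike}),
$A_{\Xi^0}<0.0245+0.0004$, which proves Eq.~(\ref{bound}).

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$k$ (GeV) & $\beta$ & $C$ & $h_{\Xi^*}$ & $h_\Xi$ &
Bound on $H_{\Xi^0}$ & $\Delta W$ (GeV$^2$)\\
\hline
0--0.2   & 0.0507 & 0.0878    & 0.3163 & 1      & 0.355 & 0.0099\\
0.2--0.3 & 0.1388 & 0.0191    & 0.3610 & 0.8643 & 0.293 & 0.0295\\
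0.3--0.4 & 0.2236 & $-0.0763$ & 0.3949 & 0.7561 & 0.215 & 0.0525\\
0.4--0.5 & 0.3113 & $-0.2010$ & 0.4174 & 0.7105 & 0.113 & 0.0752\\
0.5--0.6 & 0.3913 & $-0.3343$ & 0.4306 & 0.6697 & 0.010 & 0.0974\\
0.6--0.8 & 0.4594 & $-0.4606$ & 0.4382 & 0.6005 & $<0$  & \\
\hline
\end{tabular}
\caption{Least favorable values of the factors in Eq.~(\ref{major}).
The last two columns are rounded upward.}
\label{proof}
\end{table}

Having established the bound, we turn to the likely size of the
asymmetries. We set $g_K=g_\eta=0.8$ and $g_{\eta'}=0$, and impose
$A_p=0.118$. We allow any nonincreasing $F^2\le1$ that vanishes above
the chiral scale $k=1$ GeV. The functions $H_B$ are given in
Table~\ref{H}. The figures below come from Simpson's rule on this
grid and from the trends seen in it. Unlike Eq.~(\ref{bound}), they
are numerical estimates.

\begin{table}[h]
\begin{tabular}{|c|cccccccc|}
\hline
$k$ (GeV) & 0.1 & 0.2 & 0.3 & 0.4 & 0.5 & 0.6 & 0.8 & 1.0\\
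\hline
$H_p$ & 2.00 & 1.70 & 1.42 & 1.19 & 0.99 & 0.84 & 0.62 & 0.48\\
$H_{\Sigma^+}$ & 4.67 & 2.04 & 1.46 & 1.11 & 0.84 & 0.63 & 0.33 &
0.16\\
$H_{\Xi^0}$ & 0.20 & 0.20 & 0.12 & 0.02 & $-0.08$ & $-0.16$ &
$-0.28$ & $-0.34$\\
\hline
\end{tabular}
\caption{The functions of Eq.~(\ref{HB}) for $g_K=g_\eta=0.8$ and
$g_{\eta'}=0$.}
\label{H}
\end{table}

Both hyperon to proton ratios fall with $k$ above 0.2 GeV. The
asymmetries are therefore largest for the softest allowed form
factor, which is $F=1$ up to $k=0.44$ GeV. They are smallest for the
hardest, which is $F^2=0.24$ up to 1 GeV. This gives
\bea
0.085\lesssim A_{\Sigma^+}\lesssim0.13\,,&\qquad&
0.290\lesssim I_G^{\Sigma^+\Sigma^0}\lesssim0.305\,,\nonumber\\
-0.030\lesssim A_{\Xi^0}\lesssim0.008\,,&\qquad&
0.328\lesssim I_G^{\Xi^0\Xi^-}\lesssim0.353\,.
\label{ranges}
\eea
Independent quarks give 0.255 for both Gottfried integrals. With
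$g_K=g_\eta=1$ the lower limits on the asymmetries move to about 0.05
and $-0.075$.

These results have several notable features. The ranges exclude all
three sets of predictions in Ref.~\cite{shao}, and they contain the
values of the unquenched quark model \cite{uqm}. The small $\Xi^0$
asymmetry of that model thus has a simple counterpart here. Eight
ninths of the $\pi^+$ weight belongs to the heavier $\Xi^*$, and the
surviving excess of $\bar d$ is canceled by $\Xi^0\to\Sigma^+K^-$ and
by $\pi^0$--$\eta$ interference. Moreover, the physical mass
splittings disturb the integrated form of Eq.~(\ref{sumrule}) by no
more than about 5\% of $A_p$ in Eq.~(\ref{ranges}).

The $x$ dependence also differs among the baryons. From
Eq.~(\ref{moments}), the ratio of $\int xA^B(x)\,dx$ to its proton
value is 0.80 for $\Sigma^+$ and $-0.04$ for $\Xi^0$ with the softest
form factor. With the hardest it is 0.51 and $-0.27$. In both cases
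$\bar u$ carries more momentum than $\bar d$ in the $\Xi^0$, contrary
to Ref.~\cite{sd}. In the first case $A_{\Xi^0}$ is positive, so
$A^{\Xi^0}(x)$ must change sign.

Equations~(\ref{bound}) and (\ref{ranges}) are model results and not
theorems of QCD. They omit multiple emission and excited recoil
states. The second omission can be assessed from Eq.~(\ref{c}). For
the parameters of Table~\ref{H} and $k\le1$ GeV, one has
$c_{56}^{\Xi^0}<c_{56}^p$ and $c_{70}^{\Xi^0}<1.7\,c_{70}^p$. If
SU(6) symmetric excited levels supply a fraction $\varepsilon$ of
$A_p$, then $A_{\Xi^0}<0.025+1.7\,\varepsilon A_p$. They would have
to supply nearly half of the proton asymmetry to restore
$A_{\Xi^0}=A_p$.

To sum up, the $x$ dependent sea of the octet baryons has been
derived in the $\chi$CQM with the interference between quarks
included. The result respects charge symmetry and reproduces the
chiral logarithm of QCD. It also obeys a sum rule that leaves only
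one hyperon asymmetry unknown once the proton is measured, and that
asymmetry has been bounded for every form factor.

We conclude that coherent emission makes the $\Sigma^+$ asymmetry
comparable to that of the proton, and makes the $\Xi^0$ asymmetry
small or negative. Drell-Yan measurements with hyperon beams
\cite{alberg}, or lattice calculations of hyperon antiquark
distributions, could test both statements.

\end{document}
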